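\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title[Intrinsic isodiametric bounds]{Intrinsic isodiametric bounds for Steklov eigenvalues in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a bounded Lipschitz domain in $\bR^n$, $\bH^n$ or $\bS^n$, $n\geq2$, with diameter $D$ and intrinsic diameter $L\geq D$. On the sphere, assume that $\Omega$ omits a fixed fraction of the volume. We prove
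\[
\sigma_k(\Omega)\leq C\min\Big\{\frac kL,\ \frac{k^2}{L^2}\Big(\frac{|\Omega|}{L}\Big)^{\frac1{n-1}},\ \frac{k^{\frac1{n-1}}}{|\Omega|^{\frac1n}}\Big\}.
\]
In $\bR^n$ this is sharp, up to the constant, for all values of $k$, $L$ and $|\Omega|$. It strengthens the three main estimates of Gu and Wan, lowers their hyperbolic exponent $1+\frac1{2n-1}$ to the optimal value $1$, and settles the spherical part of Open Question 4.35 of \cite{CGGS24}. In $\bH^n$ we also prove the sharp bound $\sigma_k\leq C\min\{k/D,(k/D)^2\}$, whose intrinsic version needs a logarithmic factor when $n\geq3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

Since the work of Steklov \cite{Ste02}, much effort has gone into bounding the eigenvalues that bear his name by simple geometric data; see the surveys \cite{GP17,CGGS24}. This paper concerns bounds by the diameter in the three simply connected space forms.

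Let $n\geq2$, and let $\bM^n$ be $\bR^n$, $\bH^n$ or $\bS^n$, with distance $d$. For a bounded connected Lipschitz domain $\Omega\subset\bM^n$ with nonempty boundary, the problem
\[
\Delta u=0\ \text{ in }\Omega,\qquad \partial_\nu u=\sigma u\ \text{ on }\partial\Omega
\]
has eigenvalues $0=\sigma_0(\Omega)<\sigma_1(\Omega)\leq\sigma_2(\Omega)\leq\cdots$. We denote the volume, perimeter and diameter of $\Omega$ by $|\Omega|$, $P(\Omega)$ and $D(\Omega)$. The \emph{intrinsic diameter} is
\[
L(\Omega)=\sup_{x,y\in\Omega}d_\Omega(x,y),
\]
where $d_\Omega(x,y)$ is the infimum of the lengths of paths in $\Omega$ from $x$ to $y$. Always $L(\Omega)\geq D(\Omega)$, and the ratio is arbitrarily large for spirals and labyrinths.

Bogosel, Bucur, and Giacomini \cite{BBG17} proved $D(\Omega)\sigma_k(\Omega)\leq C(n)k^{1+2/n}$ in $\bR^n$. Al Sayed, Bogosel, Henrot, and Nacry \cite{ABHN21} found a bound involving both volume and diameter for convex domains. The strongest results known to us are due to Gu and Wan.

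\begin{thm}[{\cite[Theorems 1.2, 1.4 and 1.6]{GW26}}]\label{thm-GW}
For bounded Lipschitz domains and $k\geq1$, with $D=D(\Omega)$,
\begin{align}
D\sigma_k(\Omega)&\leq C(n)k&&\text{in }\bR^n,\label{eq-GW1}\\
\sigma_k(\Omega)&\leq C(n)\frac{k^2}{D^2}\Big(\frac{|\Omega|}{D}\Big)^{\frac1{n-1}}&&\text{in }\bR^n\text{ and }\bH^n,\label{eq-GW2}\\
D\sigma_k(\Omega)&\leq C(n)k^{1+\frac1{2n-1}}&&\text{in }\bH^n.\label{eq-GW3}
\end{align}
\end{thm}

They leave open the optimal exponent in \eqref{eq-GW3}, as well as the spherical half of the following question.

\begin{ques}[{\cite[Open Question 4.35]{CGGS24}}]\label{q-435}
Does the isodiametric bound of \cite{BBG17} have an analogue in hyperbolic space or on the sphere?
\end{ques}

Fix $\theta\in(0,1)$. A domain as above is \emph{admissible} if it lies in $\bR^n$ or $\bH^n$, or if it lies in $\bS^n$ and $|\Omega|\leq(1-\theta)|\bS^n|$. From now on, constants depend only on $n$ and, on the sphere, on $\theta$. Our main result gives the linear bound in all three geometries, with the intrinsic diameter.

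\begin{thm}\label{thm-main1}
For every admissible $\Omega\subset\bM^n$ and every $k\geq1$,
\begin{equation}\label{eq-main1}
L(\Omega)\sigma_k(\Omega)\leq Ck.
\end{equation}
In each of the three spaces and for every $k$, some admissible domain has $D(\Omega)\sigma_k(\Omega)\geq k/C$.
\end{thm}

A spherical domain with $D(\Omega)<\pi$ is disjoint from its antipodal image, so it is admissible with $\theta=\frac12$. The complements of small caps show that some restriction is necessary (Section \ref{sec-caps}).

\begin{cor}\label{cor-sphere}
The bound $D(\Omega)\sigma_k(\Omega)\leq C(n)k$ holds for all bounded Lipschitz domains in $\bH^n$, and for all Lipschitz domains in $\bS^n$ with $|\Omega|\leq\frac12|\bS^n|$. Over all domains in $\bS^n$, the product $D(\Omega)\sigma_1(\Omega)$ is unbounded.
\end{cor}

This completes the answer to Question \ref{q-435}. Our second result takes the volume into account.

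\begin{thm}\label{thm-main2}
For every admissible $\Omega\subset\bM^n$ and every $k\geq1$, with $L=L(\Omega)$,
\begin{equation}\label{eq-main2}
\sigma_k(\Omega)\leq C\min\Big\{\frac kL,\ \frac{k^2}{L^2}\Big(\frac{|\Omega|}{L}\Big)^{\frac1{n-1}},\ \frac{k^{\frac1{n-1}}}{|\Omega|^{\frac1n}}\Big\}.
\end{equation}
Given $k\geq1$, $\ell>0$ and $0<V\leq\ell^n$, there is a domain in $\bR^n$ with $D$ and $L$ comparable to $\ell$, and volume comparable to $V$, for which the two sides of \eqref{eq-main2} are comparable.
\end{thm}

Since $L\geq D$, this contains \eqref{eq-GW1}--\eqref{eq-GW3}. The third term has the exponent of Weyl's law, in place of the exponent $\frac2n$ that follows from Colbois, El Soufi, and Girouard \cite{CEG11}. They proved $P(\Omega)^{1/(n-1)}\sigma_k(\Omega)\leq Ck^{2/n}$, and Girouard and Polterovich \cite[Section 4]{GP17} asked whether $\frac2n$ can be replaced by $\frac1{n-1}$ in this perimeter bound. For $n\geq3$ the true exponent lies strictly between the two.

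\begin{cor}\label{cor-perimeter}
For every $k\geq1$, the supremum of $P(\Omega)^{\frac1{n-1}}\sigma_k(\Omega)$ over bounded Lipschitz domains in $\bR^n$ is comparable to $k^{\frac{n^2-2}{n(n-1)^2}}$.
\end{cor}

In hyperbolic space, the linear bound improves further once the diameter exceeds $k$.

\begin{thm}\label{thm-main3}
For every bounded Lipschitz domain $\Omega\subset\bH^n$ and every $k\geq1$, with $D=D(\Omega)$ and $L=L(\Omega)$,
\begin{align}
\sigma_k(\Omega)&\leq C\min\Big\{\frac kD,\ \frac{k^2}{D^2}\Big\},\label{eq-hyp1}\\
\sigma_k(\Omega)&\leq C\min\Big\{\frac kL,\ \frac{k^2}{L^2}\log^2\Big(2+\frac Lk\Big)\Big\}.\label{eq-hyp2}
\end{align}
For every $k\geq1$ and $\ell>0$, the bound \eqref{eq-hyp1} is attained up to a constant by a domain with $D$ comparable to $\ell$. If $n\geq3$, the same is true of \eqref{eq-hyp2}, with $L$ comparable to $\ell$.
\end{thm}

We do not know whether the logarithm is needed when $n=2$.

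Two ideas come from the papers above. The selection of one dyadic scale on which a test function varies is that of \cite[Lemma 5.2]{GW26}. The alternative in Lemma \ref{lem-local} is modelled on \cite[Lemma 4.1]{BBG17} and \cite[Lemma 4.6]{GW26}. The main additions are a stopping time argument, which needs no information about the geometry of level sets, and a monodromy argument, which passes from $D$ to $L$. Gu and Wan attribute their interpolation step to a work cited there as [Pro26]. We have not been able to consult it, so we cannot exclude an overlap with the third term of \eqref{eq-main2} or with Corollary \ref{cor-perimeter}.

Section \ref{sec-2} fixes notation and recalls standard tools. Section \ref{sec-3} contains the examples behind all the sharpness statements. Section \ref{sec-4} treats thin slabs. Theorems \ref{thm-main1} and \ref{thm-main2} and their corollaries are proved in Section \ref{sec-5}, and Theorem \ref{thm-main3} in Section \ref{sec-6}.

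\section{Preliminaries}\label{sec-2}

We write $a\lesssim b$ for $a\leq Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. In $\bR^n$ and $\bH^n$ we set $\theta=\frac12$. The open ball of $\bM^n$ with center $x$ and radius $r$ is $B(x,r)$, its volume is $|B_r|$, and $\omega_n$ is the volume of the Euclidean unit ball.

\subsection{The intrinsic distance}
Since $\Omega$ is Lipschitz, $d\leq d_\Omega\leq C_\Omega d$, and $d_\Omega$ extends continuously to $\bar\Omega$. The constant $C_\Omega$ will not enter any estimate. Put
\[
U(x,r)=\{y\in\bar\Omega:d_\Omega(x,y)<r\}\subset B(x,r).
\]
For $p\in\bar\Omega$, the function $h=d_\Omega(p,\cdot)$ is Lipschitz on $\bar\Omega$, and $|\nabla h|\leq1$ almost everywhere. If $p$ is one of a pair of points realizing $L(\Omega)$, then $h(\Omega)\supset(0,L(\Omega))$ by connectedness. We often use that the gradient of a Lipschitz function vanishes almost everywhere on each level set.

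\subsection{Variational properties}
Let $\cR(u)=\int_\Omega|\nabla u|^2/\int_{\partial\Omega}u^2$, with $\cR(u)=\infty$ if the trace vanishes. Then $\sigma_k(\Omega)$ is the minimum of $\max_{S\setminus\{0\}}\cR$ over the $(k+1)$-dimensional subspaces $S\subset H^1(\Omega)$.

\begin{lem}\label{lem-minmax}
\textup{(a)} If $u_0,\dots,u_k$ are Lipschitz on $\bar\Omega$ and $u_iu_j\equiv0$ for $i\neq j$, then $\sigma_k(\Omega)\leq\max_i\cR(u_i)$.

\textup{(b)} Let $Q_1,\dots,Q_m$, with $m\leq k$, be disjoint Lipschitz subdomains of $\Omega$ whose boundaries cover $\partial\Omega$. Suppose that there are linear functionals $\mathsf m_i$ such that
\[
\int_{\partial Q_i\cap\partial\Omega}(u-\mathsf m_i(u))^2\leq\kappa\int_{Q_i}|\nabla u|^2\qquad\text{for all }u\in H^1(\Omega).
\]
Then $\sigma_k(\Omega)\geq1/\kappa$.
\end{lem}
\begin{proof}
In (a), the $u_i$ are orthogonal for both quadratic forms, and we test with their span. In (b), every $(k+1)$-dimensional subspace contains some $u\neq0$ with $\mathsf m_i(u)=0$ for all $i$. Summing over $i$ gives $\cR(u)\geq1/\kappa$.
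\end{proof}

For a Euclidean box $Q$ with side lengths in $[a,b]$, we have $\int_{\partial Q}u^2\lesssim a^{-1}\int_Qu^2+a\int_Q|\nabla u|^2$. If $u_Q$ is the mean of $u$ over $Q$, the Poincar\'e inequality then gives
\begin{equation}\label{eq-box}
\int_{\partial Q}(u-u_Q)^2\lesssim\frac{b^2}{a}\int_Q|\nabla u|^2.
\end{equation}
By the min-max principle, replacing the metric on $\bar\Omega$ by a uniformly equivalent one changes $\sigma_k$ by a bounded factor. The same holds for $|\Omega|$ and $L(\Omega)$.

\subsection{Isoperimetric inequalities}
Let $\phi\in BV(\bM^n)$ have compact support and values in $[0,1]$. On the sphere, assume also $|\{\phi>0\}|\leq(1-\frac\theta4)|\bS^n|$. The isoperimetric inequality and the coarea formula give a constant $c_0>0$ with
\begin{equation}\label{eq-iso}
|D\phi|(\bM^n)\geq c_0\,|\{\phi=1\}|^{\frac{n-1}n}.
\end{equation}
If $u$ is Lipschitz on $\bar\Omega$, its extension by zero $\bar u$ belongs to $BV(\bM^n)$, and
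\begin{equation}\label{eq-ext}
|D\bar u|(E)=\int_{\Omega\cap E}|\nabla u|+\int_{\partial\Omega\cap E}|u|.
\end{equation}
Let $B$ be a ball of radius $r$, with $r\leq1$ in the curved cases. It is uniformly bi-Lipschitz to a Euclidean ball, so the Poincar\'e inequality for $BV$ functions gives
\begin{equation}\label{eq-poincare}
\int_B\int_B|\phi(y)-\phi(z)|\,dy\,dz\lesssim r^{n+1}|D\phi|(B).
\end{equation}
See \cite[Chapter 5]{EG15} for these facts.

In Fermi coordinates about a geodesic, $\bH^n=\bR\times\bH^{n-1}$ with metric
\begin{equation}\label{eq-fermi}
\cosh^2r\,dt^2+g_{\bH^{n-1}},
\end{equation}
where $r$ is the distance to the geodesic. The smooth field $\Xi=\nabla\log\cosh r$ satisfies $|\Xi|\leq1$, $\langle\Xi,\nabla t\rangle=0$ and $\operatorname{div}\Xi=n-1$. The divergence theorem for $u^2\Xi$ gives, for Lipschitz $u$,
\begin{equation}\label{eq-linear}
\int_{\partial\Omega}u^2\geq(n-1)\int_\Omega u^2-2\int_\Omega|u|\,|\langle\nabla u,\Xi\rangle|.
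\end{equation}

\begin{thm}[{\cite[Theorem 1.3]{CEG11}}]\label{thm-CEG}
If $\Omega$ is a bounded Lipschitz domain in $\bR^n$ or $\bH^n$, then
\[
P(\Omega)\sigma_k(\Omega)\lesssim|\Omega|^{1-\frac2n}k^{\frac2n}.
\]
\end{thm}

The cited theorem covers all metrics conformal to the Euclidean one. It is stated for smooth domains, but its proof uses only Lipschitz cutoffs and the boundary measure; see also \cite[Proposition 2.24]{CGGS24}. Taking $u=1$ in \eqref{eq-linear} gives $P(\Omega)\geq(n-1)|\Omega|$, and hence
\begin{equation}\label{eq-CEGhyp}
\sigma_k(\Omega)\lesssim(k/|\Omega|)^{\frac2n}\qquad\text{in }\bH^n.
\end{equation}

\section{Sharpness of the estimates}\label{sec-3}

Each example is an application of Lemma \ref{lem-minmax}(b).

\subsection{Tubes and sharpness}
Let $T_{\ell,w}=(0,\ell)\times(0,w)^{n-1}$ with $w\leq\ell/k$. Cutting it into $k$ congruent boxes and using \eqref{eq-box}, we get
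\begin{equation}\label{eq-tube}
\sigma_k(T_{\ell,w})\gtrsim k^2w/\ell^2.
\end{equation}
If $w\leq1$, the coordinates \eqref{eq-fermi} place $T_{\ell,w}$ in $\bH^n$ with a uniformly equivalent metric and with $D\asymp L\asymp\ell$. For small $\ell$, normal coordinates do the same in $\bS^n$, and the image is admissible. The choice $w=\ell/k$ with $\ell$ small proves the last assertion of Theorem \ref{thm-main1}. The choice $w=\min\{1,\ell/k\}$ shows that \eqref{eq-hyp1} is attained for all $k$ and $\ell$, and that \eqref{eq-hyp2} is attained when $\ell\leq ek$.

\subsection{Cubes with a tube and sharpness}
Let $0<V\leq\ell^n$ and $w=(V/\ell)^{1/(n-1)}\leq\ell$. If $w\leq\ell/k$, then $T_{\ell,w}$ attains the second term of \eqref{eq-main2}, by \eqref{eq-tube}.

Otherwise $k\geq2$ and $\ell/k<w\leq V^{1/n}\leq\ell$. Attach one end of $T_{\ell,\ell/k}$ to the center of a face of a cube of side $V^{1/n}$. The resulting domain has $D\asymp L\asymp\ell$ and $|\Omega|\asymp V$. Cut the tube into $\lfloor k/2\rfloor$ congruent boxes. Cut the cube into $j^n$ congruent cubes, where $j=\max\{1,\lfloor(k/4n)^{1/(n-1)}\rfloor\}$, and keep those touching its boundary; there are at most $k/2$ of them. By \eqref{eq-box},
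\[
\sigma_k(\Omega)\gtrsim\min\{k/\ell,\ k^{\frac1{n-1}}V^{-\frac1n}\}.
\]
Together with \eqref{eq-main2}, this proves the last assertion of Theorem \ref{thm-main2}.

\subsection{Horns and sharpness}
Let $n\geq3$, $\lambda\geq e$ and $\tau=\lambda\log\lambda$. Let $\varphi$ be the even $2\tau$-periodic function equal to $e^{t/\lambda}$ on $[0,\tau]$, so that $1\leq\varphi\leq\lambda$ and $|\varphi'|\leq1$. In the upper half-space model, put
\[
\Omega=\{x:0<x_1<k\tau,\ \ 0<x_2<\varphi(x_1),\ \ 1<x_j<2\text{ for }3\leq j\leq n\}.
\]
On $\Omega$ the hyperbolic and Euclidean metrics are uniformly equivalent, so we compute with the latter. We have $L\asymp k\tau$.

Cut $\Omega$ at the multiples of $\tau$ into $k$ copies of $Q=\Omega\cap\{x_1<\tau\}$. The boundary of $Q$ is uniformly Lipschitz at unit scale, so $\int_{\partial Q}u^2\lesssim\int_Q(u^2+|\nabla u|^2)$. Replacing $x_2$ by $\xi=x_2/\varphi(x_1)$ turns $Q$ into a box with the product measure $e^{x_1/\lambda}dx_1\,d\xi\,dx_3\cdots dx_n$. In the new coordinates, $|\partial_{x_1}u|\leq\sqrt2|\nabla u|$ and $|\partial_\xi u|\leq\lambda|\nabla u|$.

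The nonzero Neumann eigenvalues of $(0,\tau)$ with weight $e^{x_1/\lambda}$ are $\frac1{4\lambda^2}+(\frac{j\pi}\tau)^2$, $j\geq1$. The Poincar\'e inequality for product measures therefore gives $\int_Q(u-u_Q)^2\lesssim\lambda^2\int_Q|\nabla u|^2$. Hence
\[
\sigma_k(\Omega)\gtrsim\lambda^{-2}\asymp\frac{k^2}{L^2}\log^2\Big(2+\frac Lk\Big).
\]
As $\tau$ takes every value in $[e,\infty)$, the bound \eqref{eq-hyp2} is also attained when $\ell\geq ek$.

\subsection{Perforated cubes and sharpness}\label{sec-perf}
Periodic perforation was introduced into Steklov shape optimization in \cite{GHL21}; see also \cite{GKL21}. We need only an elementary version. Let $n\geq3$, let $m\geq2$ be an integer, and put
\[
a=m^2,\qquad b=m^n,\qquad R=m^{n^2}.
\]
Divide $(0,R)^n$ into blocks of side $b$, and each block into cells of side $a$. Let $\Omega$ be $(-1,R+1)^n$ with a closed unit ball removed from the center of each cell. Then $P(\Omega)\gtrsim(R/a)^n=m^{n(n^2-2)}$.

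Extend $u\in H^1(\Omega)$ linearly into each hole, with the added energy bounded by a constant times the energy in the surrounding shell of radii $1$ and $2$. Let $\mathcal C$ be a cell with hole $B$, and let $v\in H^1(\mathcal C)$. Use the trace inequality on $B$ and the scale-invariant inequality $\|v-v_{\mathcal C}\|_{L^{2n/(n-2)}(\mathcal C)}\lesssim\|\nabla v\|_{L^2(\mathcal C)}$. Since $v_{\mathcal C}^2\leq a^{-n}\int_{\mathcal C}v^2$, they give
\[
\int_{\partial B}v^2\lesssim a^{-n}\int_{\mathcal C}v^2+\int_{\mathcal C}|\nabla v|^2.
\]
Sum over the cells of a block $Q$, with $v=u-u_Q$. The Poincar\'e inequality on $Q$ and the identity $a^{-n}b^2=1$ yield
\[
\int_{Q\cap\partial\Omega}(u-u_Q)^2\lesssim\int_{Q\cap\Omega}|\nabla u|^2.
\]
There are $(R/b)^n=R^{n-1}$ blocks, and the outer layer of $\Omega$ consists of $O(R^{n-1})$ unit cubes. Thus $\sigma_k(\Omega)\gtrsim1$ whenever $k\geq Cm^{n^2(n-1)}$. For large $k$, the largest such $m$ gives
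\begin{equation}\label{eq-perf}
P(\Omega)\sigma_k(\Omega)^{n-1}\gtrsim k^{\frac{n^2-2}{n(n-1)}}.
\end{equation}
For bounded $k$, and for all $k$ when $n=2$, a ball satisfies \eqref{eq-perf}.

\subsection{Complements of caps}\label{sec-caps}
This example is a simple case of the excisions studied in \cite{Bri22}. For small $\epsilon$, the domain $\Omega=\bS^n\setminus\overline{B(x,\epsilon)}$ has diameter $\pi$. The shell $Q=\Omega\cap B(x,2\epsilon)$ is uniformly bi-Lipschitz to a Euclidean shell of radii $\epsilon$ and $2\epsilon$. By scaling, $\int_{\partial\Omega}(u-u_Q)^2\lesssim\epsilon\int_Q|\nabla u|^2$. Hence $\sigma_1(\Omega)\gtrsim1/\epsilon$.

\section{The thin slab estimate}\label{sec-4}

The proof of \eqref{eq-GW2} applies the isoperimetric inequality within hyperplanes or horospheres. For the level sets of $d_\Omega$ no such inequality is at hand. We apply \eqref{eq-iso} to slabs instead, choosing their thickness by a stopping time.

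\begin{prop}\label{prop-thin}
There are $c_1\in(0,1)$ and $C_1>0$ with the following property. Let $\Omega$ be admissible, let $p\in\bar\Omega$ and $h=d_\Omega(p,\cdot)$, and let $I\subset h(\Omega)$ be an open interval of length $\ell$. Suppose that $w>0$ and an integer $N\geq1$ satisfy
\[
|\Omega\cap h^{-1}(I)|\leq\ell w^{n-1},\qquad Nw\leq c_1\ell.
\]
Then there are Lipschitz functions $u_1,\dots,u_N$, vanishing outside $h^{-1}(I)$, such that $u_iu_j\equiv0$ for $i\neq j$ and $\cR(u_i)\leq C_1N^2w/\ell^2$.
\end{prop}

\begin{proof}
For $J\subset\bR$ put
\[
\mu(J)=|\Omega\cap h^{-1}(J)|,\qquad\beta(J)=\cH^{n-1}(\partial\Omega\cap h^{-1}(J)),
\]
and let $J(t,r)=(t-r,t+r)$. Fix $\delta\in(0,\omega_n)$ so small that $c_02^{1-n}\delta^{(n-1)/n}\geq3\delta$.

\emph{Step 1: the stopping time.} Let $t$ belong to the closed middle half $I'$ of $I$. For small $r$, the set $\Omega\cap h^{-1}(J(t,r))$ contains a ball of radius $r$, so $\mu(J(t,r))>\delta r^n$. On the other hand, if $c_1$ is small, then $\mu(J(t,\ell/4))\leq\ell w^{n-1}\leq\delta(\ell/4)^n$. Hence
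\[
s=s(t)=\inf\{r>0:\mu(J(t,r))\leq\delta r^n\}\in(0,\ell/4].
\]
Letting $r$ tend to $s$ from both sides shows that $\mu(J(t,s))=\delta s^n$. Also $\mu(J(t,s/2))>\delta(s/2)^n$. Apply \eqref{eq-iso} and \eqref{eq-ext} to $\min\{1,2(1-|h-t|/s)_+\}$. This gives
\[
3\delta s^{n-1}\leq c_0\,\mu(J(t,s/2))^{\frac{n-1}n}\leq\frac2s\,\delta s^n+\beta(J(t,s)).
\]
Therefore
\begin{equation}\label{eq-stop}
\mu(J(t,s))=\delta s^n,\qquad\beta(J(t,s))\geq\delta s^{n-1}.
\end{equation}

\emph{Step 2: one scale.} Take a minimal finite cover of $I'$ by intervals $J(t,s(t))$, ordered from left to right. Those in odd positions are pairwise disjoint, and so are those in even positions. One of these two families consists of intervals $J_i\subset I$ whose half-lengths $s_i$ satisfy $\sum s_i\geq\ell/8$.

By \eqref{eq-stop}, $\delta\sum s_i^n\leq\ell w^{n-1}$. With $W=(16/\delta)^{1/(n-1)}w$, it follows that
\[
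\sum_{s_i>W}s_i\leq W^{1-n}\sum s_i^n\leq\frac\ell{16}.
\]
For $j\geq0$, let $m_j$ be the number of $i$ with $2^{-j-1}W<s_i\leq2^{-j}W$. Then $\sum_jm_j2^{-j}W\geq\ell/16$. Since $\sum_j2^{-j/2}<4$, some $j$ has $m_j2^{-j}W\geq2^{-j/2}\ell/64$. Writing $m=m_j$ and $\bar s=2^{-j}W$, we obtain
\begin{equation}\label{eq-scale}
m^2\bar s\geq\frac{\ell^2}{64^2W},\qquad m\geq\frac\ell{64W}\geq3N.
\end{equation}
The last inequality holds if $c_1$ is small.

\emph{Step 3: test functions.} Let $q=\lfloor m/(3N)\rfloor\geq m/(6N)$. From the $m$ selected intervals, form $N$ disjoint groups of $3q$ consecutive ones. For each group, define a continuous function $f$ on $\bR$ as follows. It starts at $0$, increases linearly by $1$ across each of the first $q$ intervals, decreases linearly by $1$ across each of the last $q$, and is locally constant elsewhere. In particular $f=q$ on the middle $q$ intervals. For $u=f\circ h$, \eqref{eq-stop} gives
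\[
\int_\Omega|\nabla u|^2\leq2q\cdot\frac{\delta\bar s^{\,n-2}}4,\qquad\int_{\partial\Omega}u^2\geq q^3\delta\Big(\frac{\bar s}2\Big)^{n-1}.
\]
By \eqref{eq-scale}, $\cR(u)\leq2^{n-2}/(q^2\bar s)\lesssim N^2w/\ell^2$. The functions of different groups have zero product.
\end{proof}

Taking $I=(0,L(\Omega))$ and $N=k+1$, and using Lemma \ref{lem-minmax}(a), we obtain the following.

\begin{cor}\label{cor-thin}
Let $\Omega$ be admissible, $L=L(\Omega)$ and $w=(|\Omega|/L)^{1/(n-1)}$. If $2kw\leq c_1L$, then $\sigma_k(\Omega)\leq4C_1k^2w/L^2$.
\end{cor}

\section{The intrinsic diameter estimate}\label{sec-5}

In this section $\Omega$ is admissible and $0<\rho\leq\rho_0$, where $\rho_0=\infty$ in $\bR^n$ and $\rho_0=\frac14$ otherwise. We show that if $\sigma_k$ is much larger than $1/\rho$, then $\Omega$ almost fills the space near each of its points, apart from $k$ exceptional places.

\subsection{The local alternative}

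\begin{lem}\label{lem-local}
There are constants $K\geq4$ and $\Lambda>0$ such that every $x\in\Omega$ has at least one of the following properties:
\begin{enumerate}
\item[(a)] some Lipschitz function $u$ vanishing outside $U(x,K\rho)$ has $\cR(u)\leq\Lambda/\rho$;
\item[(b)] $|B(x,4\rho)\setminus U(x,K\rho)|\leq\frac\theta4|B_\rho|$.
\end{enumerate}
\end{lem}

\begin{proof}
The implied constants in this proof do not depend on $K$ or $\Lambda$. Let $\Lambda\geq C_1$, suppose that (a) fails, and put $h=d_\Omega(x,\cdot)$. Then $h(\Omega)\supset(0,\rho)$, since otherwise $u\equiv1$ would satisfy (a). Moreover,
\begin{equation}\label{eq-noncollapse}
|U(x,\rho)|\geq c_1^{n-1}\rho^n,
\end{equation}
since otherwise Proposition \ref{prop-thin} with $I=(0,\rho)$, $N=1$ and $w=c_1\rho$ would give (a).

The function $\min\{1,(K-h/\rho)_+\}$ has energy at most $\rho^{-2}|B_{K\rho}|$, and it does not satisfy (a). Hence
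\[
\cH^{n-1}\big(\partial\Omega\cap U(x,(K-1)\rho)\big)\leq\frac{|B_{K\rho}|}{\Lambda\rho}.
\]
Let $\phi$ be the function of $h$ that equals $1$ for $h\leq\rho$, vanishes for $h\geq(K-1)\rho$, and is affine in between. Extend it by zero outside $\bar\Omega$. With $B=B(x,4\rho)$, \eqref{eq-ext} gives
\[
|D\phi|(B)\leq\frac{|B|}{(K-2)\rho}+\frac{|B_{K\rho}|}{\Lambda\rho}.
\]
The left side of \eqref{eq-poincare} is at least $|U(x,\rho)|\,|B\setminus U(x,K\rho)|$. By \eqref{eq-noncollapse},
\[
|B\setminus U(x,K\rho)|\lesssim\frac{\rho^n}{K-2}+\frac{|B_{K\rho}|}\Lambda.
\]
For $\rho\leq\rho_0$ we have $|B_\rho|\asymp\rho^n$ and $|B_{K\rho}|\leq C(n,K)\rho^n$. Choosing first $K$ and then $\Lambda$ large gives (b).
\end{proof}

Fix these $K$ and $\Lambda$. Call $x\in\Omega$ \emph{full} if it satisfies (b), and let $\cE$ be the set of all other points of $\Omega$. Full points have two properties.
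\begin{enumerate}
\item[(F1)] If $x$ is full and $d(x,y)\leq3\rho$, then $|B(y,\rho)\cap\Omega|\geq(1-\frac\theta4)|B_\rho|$. In particular $d(y,\Omega)<\rho$.
\item[(F2)] If $x$ and $x'$ are full and $d(x,x')\leq3\rho$, then $d_\Omega(x,x')<2K\rho$.
\end{enumerate}
The first holds because $B(y,\rho)\subset B(x,4\rho)$. For the second, each of $U(x,K\rho)$ and $U(x',K\rho)$ covers more than half of $B(x',\rho)$, so these sets meet.

\subsection{Volume and extrinsic diameter}
In this subsection and the next, assume
\begin{equation}\label{eq-assume}
\sigma_k(\Omega)>\Lambda/\rho.
\end{equation}
Every point of $\cE$ satisfies (a). By Lemma \ref{lem-minmax}(a), $\cE$ cannot contain $k+1$ points with mutual intrinsic distances at least $2K\rho$. Thus there are at most $k$ points $a_i$ with $\cE\subset\bigcup_iU(a_i,2K\rho)$. Put
\[
X=\bigcup_i\overline{B(a_i,(2K+7)\rho)},\qquad\Omega^{(j)}=\{y\in\bM^n:d(y,\Omega)<j\rho\}.
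\]
Then $|X|\lesssim k\rho^n$, and $X$ contains every $y$ with $d(y,\cE)\leq7\rho$.

Each $y\in\Omega^{(2)}\setminus X$ lies within $2\rho$ of a full point, so (F1) applies to it. Consequently
\begin{equation}\label{eq-shell}
\Omega^{(2)}\setminus\Omega^{(1)}\subset X.
\end{equation}
On the sphere, combine (F1) with the identity $\int_{\bS^n}|B(y,\rho)\cap\Omega|\,dy=|B_\rho||\Omega|$. This also gives
\begin{equation}\label{eq-room}
|\Omega^{(2)}\setminus X|\leq\frac{|\Omega|}{1-\theta/4}\leq\Big(1-\frac\theta2\Big)|\bS^n|.
\end{equation}

\begin{lem}\label{lem-extrinsic}
Under \eqref{eq-assume}, we have $|\Omega|^{\frac{n-1}n}\lesssim k\rho^{n-1}$ and $D(\Omega)\lesssim k\rho$.
\end{lem}

\begin{proof}
We begin with the volume. On the sphere, if $|X|\geq\frac\theta4|\bS^n|$, then $k\rho^{n-1}\geq k\rho^n\gtrsim1$ and the bound is trivial. Otherwise \eqref{eq-room} gives $|\Omega^{(2)}|\leq(1-\frac\theta4)|\bS^n|$. In all remaining cases we may therefore apply \eqref{eq-iso} to $\min\{1,(2-d(\cdot,\Omega)/\rho)_+\}$. By \eqref{eq-shell},
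\[
c_0|\Omega|^{\frac{n-1}n}\leq|X|/\rho\lesssim k\rho^{n-1}.
\]

For the diameter, put $r_*=(2K+7)k\rho$. On the sphere we may assume $r_*<1$ and $\omega_nr_*^n<\frac\theta2|\bS^n|$, since otherwise $D(\Omega)\leq\pi\lesssim k\rho$.

We use the standard merging of balls. Two intersecting closed balls of radii $r$ and $r'$ lie in a closed ball of radius $r+r'$. Repeating this, we cover $X$ by finitely many disjoint closed balls whose radii sum to at most $r_*$. Their complement $Z$ is connected, as $n\geq2$.

The closure of $\Omega^{(1)}$ lies in $\Omega^{(2)}$, so by \eqref{eq-shell} the set $Z\cap\Omega^{(1)}$ is both open and closed in $Z$. It is not all of $Z$. Indeed, $Z$ is unbounded in $\bR^n$ and $\bH^n$, while on the sphere $|Z|>(1-\frac\theta2)|\bS^n|$ and \eqref{eq-room} applies. Hence $Z\cap\Omega^{(1)}=\emptyset$. Being connected, $\Omega$ lies in one of the balls, and $D(\Omega)\leq2r_*$.
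\end{proof}

\subsection{The monodromy argument}
We now freeze the intrinsic distance near $X$. The increments of the frozen function extend to all of $\bM^n$, and can then be summed along a geodesic that leaves $\Omega$.

\begin{prop}\label{prop-intrinsic}
Under \eqref{eq-assume}, we have $L(\Omega)\lesssim k\rho$.
\end{prop}

\begin{proof}
\emph{Step 1: freezing the distance.} The set $X$ is covered by $O(k)$ balls of radius $\rho$. By (F2), the full points in any one of them lie in a single intrinsic ball of radius $2K\rho$. Adding the balls $U(a_i,2K\rho)$, we see that $\Omega\cap X$ is covered by $O(k)$ intrinsic balls of radius $2K\rho$.

Fix $p,q\in\Omega$ and let $h=d_\Omega(p,\cdot)$. The open $2K\rho$-neighborhood $G\subset\bR$ of $h(\Omega\cap X)$ then has measure $|G|\lesssim k\rho$. Define
\[
F(x)=|[0,h(x)]\setminus G|,\qquad x\in\Omega.
\]
This function is $1$-Lipschitz for $d_\Omega$, and it satisfies
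\begin{gather}
F(q)-F(p)\geq d_\Omega(p,q)-|G|,\label{eq-F1}\\
F(x)=F(x')\quad\text{if }x\in\Omega\cap X\text{ and }d_\Omega(x,x')<2K\rho.\label{eq-F2}
\end{gather}

\emph{Step 2: a cocycle on $\bM^n$.} Let $Y=\{y\in\Omega^{(1)}:d(y,\cE)>5\rho\}$. For $y\in Y$ choose $\xi(y)\in\Omega\cap B(y,\rho)$, with $\xi(y)=y$ if $y\in\Omega$. Each $\xi(y)$ is full. For $y,z\in\bM^n$ with $d(y,z)<\rho$, set
\[
\omega(y,z)=\begin{cases}F(\xi(z))-F(\xi(y)),&y,z\in Y,\\0,&\text{otherwise.}\end{cases}
\]
In the first case $d_\Omega(\xi(y),\xi(z))<2K\rho$ by (F2). Thus $|\omega|\leq2K\rho$. We claim that
\begin{equation}\label{eq-cocycle}
\omega(y_1,y_2)+\omega(y_2,y_3)=\omega(y_1,y_3)
\end{equation}
whenever the three points have mutual distances less than $\rho$.

This is clear if all three lie in $Y$. Suppose $y_i\notin Y$, and let $y_j,y_l\in Y$. Since $d(\xi(y_j),y_i)<2\rho$, (F1) gives $y_i\in\Omega^{(1)}$. As $y_i\notin Y$, we must have $d(y_i,\cE)\leq5\rho$. Then $d(\xi(y_j),\cE)\leq7\rho$, so $\xi(y_j)\in X$, and \eqref{eq-F2} gives $\omega(y_j,y_l)=0$. Hence every term of \eqref{eq-cocycle} vanishes, which proves the claim.

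\emph{Step 3: two paths.} Divide a path in $\bM^n$ from $p$ to $q$ into arcs of diameter less than $\rho$, with consecutive endpoints $y_0,\dots,y_m$. Put
\[
\Phi=\sum_{i=1}^m\omega(y_{i-1},y_i).
\]
By \eqref{eq-cocycle}, refining the division does not change $\Phi$. Nor does a homotopy with fixed endpoints: cut the parameter square into small squares whose images have diameter less than $\rho$, and cross them one at a time. Since $\bM^n$ is simply connected, $\Phi$ does not depend on the path.

A minimizing geodesic can be divided into at most $d(p,q)/\rho+1$ arcs of length less than $\rho$. Therefore $\Phi\leq2K(D(\Omega)+\rho)$.

Next take a rectifiable path in $\Omega$, divided into arcs of length less than $\rho$. For each arc,
\[
\omega(y_{i-1},y_i)=F(y_i)-F(y_{i-1}).
\]
If both endpoints are in $Y$, this is the definition. Otherwise one endpoint lies in $\Omega\setminus Y\subset X$, and both sides vanish by \eqref{eq-F2}. Thus $\Phi=F(q)-F(p)$. By \eqref{eq-F1} and Lemma \ref{lem-extrinsic},
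\[
d_\Omega(p,q)\leq|G|+2K(D(\Omega)+\rho)\lesssim k\rho.\qedhere
\]
\end{proof}

\subsection{Proof of the volume-diameter estimate}

\begin{proof}[Proof of Theorems \ref{thm-main1} and \ref{thm-main2}]
Sharpness was shown in Section \ref{sec-3}. Write $\sigma=\sigma_k(\Omega)$, $L=L(\Omega)$ and $w=(|\Omega|/L)^{1/(n-1)}$. We first prove
\begin{equation}\label{eq-two}
L\sigma\lesssim k,\qquad|\Omega|^{\frac1n}\sigma\lesssim k^{\frac1{n-1}}.
\end{equation}
If $2\Lambda/\sigma\leq\rho_0$, take $\rho=2\Lambda/\sigma$. Then \eqref{eq-assume} holds, and \eqref{eq-two} follows from Lemma \ref{lem-extrinsic} and Proposition \ref{prop-intrinsic}.

Otherwise $\bM^n$ is curved and $\sigma\lesssim1$. In this case
\begin{equation}\label{eq-small}
|\Omega|\sigma^n\lesssim|\Omega|\sigma^{\frac n2}\lesssim k,
\end{equation}
by \eqref{eq-CEGhyp} in $\bH^n$ and by $|\Omega|\lesssim1$ in $\bS^n$. This gives the second bound in \eqref{eq-two}. If $2kw\leq c_1L$, Corollary \ref{cor-thin} gives $\sigma\lesssim k^2w/L^2\lesssim k/L$. If $2kw>c_1L$, then $L^n\lesssim k^{n-1}|\Omega|\lesssim(k/\sigma)^n$ by \eqref{eq-small}. So \eqref{eq-two} holds in all cases.

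It remains to show $\sigma\lesssim k^2w/L^2$. If $2kw\leq c_1L$, this is Corollary \ref{cor-thin}. Otherwise $\sigma\lesssim k/L\lesssim k^2w/L^2$.
\end{proof}

Corollary \ref{cor-sphere} follows from Theorem \ref{thm-main1} and Section \ref{sec-caps}.

\begin{proof}[Proof of Corollary \ref{cor-perimeter}]
By Theorem \ref{thm-CEG} and \eqref{eq-two},
\[
P(\Omega)\sigma_k^{n-1}\lesssim k^{\frac2n}\big(|\Omega|^{\frac1n}\sigma_k\big)^{n-2}\lesssim k^{\frac2n+\frac{n-2}{n-1}}=k^{\frac{n^2-2}{n(n-1)}}.
\]
The matching lower bound is \eqref{eq-perf}.
\end{proof}

\section{The hyperbolic diameter estimates}\label{sec-6}

We now prove Theorem \ref{thm-main3}. The linear terms in \eqref{eq-hyp1} and \eqref{eq-hyp2} come from Theorem \ref{thm-main1}, and sharpness was shown in Section \ref{sec-3}. Only the quadratic terms remain.

\subsection{The extrinsic diameter}
We slice by totally geodesic hyperplanes, where \cite{GW26} uses horospheres. The gradient of the height function then decays away from the axis, so that large slices are as useful as small ones.

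\begin{proof}[Proof of \eqref{eq-hyp1}]
Use the coordinates \eqref{eq-fermi} about the geodesic through two points realizing $D$, placed at $t=0$ and $t=D$. For $0<t<D$, the slice $S_t=\{y\in\bH^{n-1}:(t,y)\in\Omega\}$ is nonempty, open and bounded. Put
\[
a(t)=\int_{S_t}\frac{dy}{\cosh r}\in(0,\infty),\qquad b(t)=\int_{S_t}\cosh r\,dy,\qquad\epsilon=\frac1{n-1}.
\]
Let $f$ be Lipschitz and vanish outside $(0,D)$, and let $u=f(t)$. Since $|\nabla t|=1/\cosh r$ and the volume form is $\cosh r\,dt\,dy$,
\begin{equation}\label{eq-energy}
\int_\Omega|\nabla u|^2=\int a\,f'^2\,dt.
\end{equation}

We bound the boundary integral in two ways. First, $\langle\nabla u,\Xi\rangle=0$, so \eqref{eq-linear} gives $\int_{\partial\Omega}u^2\geq(n-1)\int bf^2\,dt$. By H\"older's inequality,
\[
a\leq b^{\frac{n-1}n}\Big(\int_{\bH^{n-1}}(\cosh r)^{1-2n}dy\Big)^{\frac1n},
\]
and the last integral is finite. Thus $b\gtrsim a^{1+\epsilon}$.

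Second, $|\nabla t|\leq1$ and $\{t\}\times\partial S_t\subset\partial\Omega$. The coarea formula on $\partial\Omega$ and the isoperimetric inequality in $\bH^{n-1}$ give
\[
\int_{\partial\Omega}u^2\geq\int\cH^{n-2}(\partial S_t)f^2\,dt\gtrsim\int|S_t|^{1-\epsilon}f^2\,dt\geq\int a^{1-\epsilon}f^2\,dt.
\]
For $n=2$ this uses only that $\partial S_t$ is nonempty. Combining the two bounds,
\begin{equation}\label{eq-mass}
\int_{\partial\Omega}u^2\gtrsim\int(a^{1+\epsilon}+a^{1-\epsilon})f^2\,dt.
\end{equation}

Divide $(0,D)$ into $k+1$ intervals of length $\ell=D/(k+1)$, and let $I$ be one of them. The sets $E_j=\{t\in I:2^j\leq a(t)<2^{j+1}\}$, $j\in\mathbb Z$, partition $I$. As $\sum_j2^{-\epsilon|j|/2}<\infty$, one of them, $E=E_j$, has $|E|\gtrsim2^{-\epsilon|j|/2}\ell$. Following \cite[Lemma 5.2]{GW26}, take
\[
f(t)=\min\{|E\cap(-\infty,t)|,\ |E\cap(t,\infty)|\}.
\]
Then $f$ vanishes outside $I$, $|f'|=\chi_E$ almost everywhere, and $\int_Ef^2=|E|^3/12$. By \eqref{eq-energy} and \eqref{eq-mass},
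\[
\cR(u)\lesssim\frac{2^j|E|}{2^{j+\epsilon|j|}|E|^3}\lesssim\frac1{\ell^2}.
\]
Lemma \ref{lem-minmax}(a) now gives $\sigma_k(\Omega)\lesssim k^2/D^2$.
\end{proof}

\subsection{The intrinsic diameter}

\begin{proof}[Proof of \eqref{eq-hyp2}]
Put $\ell=L/k$. We must show $\sigma_k\lesssim\ell^{-2}\log^2(2+\ell)$. For bounded $\ell$ this follows from \eqref{eq-main1}, so let $\ell$ be large. If $|\Omega|\geq k\ell^n$, then \eqref{eq-CEGhyp} gives $\sigma_k\lesssim\ell^{-2}$. Assume therefore $|\Omega|<k\ell^n$.

Choose $h=d_\Omega(p,\cdot)$ with $h(\Omega)\supset(0,L)$, and let $\mu(J)=|\Omega\cap h^{-1}(J)|$. Divide $(0,L)$ into $2k$ open intervals of length $\ell/2$. At least $k+1$ of them have $\mu(I)\leq\ell^n$. By Lemma \ref{lem-minmax}(a), it suffices to find, for each such $I$, a Lipschitz function $u$ vanishing outside $h^{-1}(I)$ with $\cR(u)\lesssim\ell^{-2}\log^2\ell$.

Let $I_0$ be the open middle half of $I$. If $\mu(I_0)\leq\ell/4$, Proposition \ref{prop-thin} applied to $I_0$ with $N=w=1$ gives a function with $\cR(u)\lesssim\ell^{-2}$.

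Otherwise $\mu(I_0)>1$. Put $M=\lceil n\log_2\ell\rceil$ and $s=\ell/(8M)$, so that $s\geq4$ for large $\ell$. Let $I_j$ be the open $js$-neighborhood of $I_0$. Then $I_M=I$ and $\mu(I_M)\leq2^M\mu(I_0)$. Hence $\mu(I_{j+1})\leq2\mu(I_j)$ for some $0\leq j<M$. Let
\[
u=\big(1-\operatorname{dist}(h,I_j)/s\big)_+.
\]
Its gradient is at most $1/s$, and it vanishes almost everywhere outside a set of volume at most $\mu(I_j)$. With \eqref{eq-linear}, this gives
\[
\int_\Omega|\nabla u|^2\leq\frac{\mu(I_j)}{s^2},\qquad\int_{\partial\Omega}u^2\geq\Big(n-1-\frac2s\Big)\mu(I_j)\geq\frac{\mu(I_j)}2.
\]
Therefore $\cR(u)\leq2/s^2\lesssim\ell^{-2}\log^2\ell$.
\end{proof}

\end{document}
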